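\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathrsfs,amssymb}

\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\link}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Small Overlap Monoids by Rewriting]{Small Overlap Monoids: \\ The Word Problem by Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kambites' theorem that a finite $C(4)$ monoid
presentation has word problem solvable, on a two-tape Turing machine, in time
linear in the shorter input word. After enlarging the alphabet, we write down
a single finite family of rewriting rules under which two words have the same
normal form exactly if they represent the same element. The same rules yield
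Kambites' bound for the uniform word problem.
\end{abstract}

\maketitle

A monoid presentation satisfies a small overlap condition when the factors
which its relation words share are too few to build any relation word quickly.
These conditions were introduced by Remmers \cite{Remmers71,Remmers80} (see
also \cite{Higgins92}), who used diagrams to solve the word problem under the
condition $C(3)$. The resulting algorithm is an exponential search.
Kambites \cite{Kambites1} proved that under $C(4)$ the word problem can be
solved in time linear in the shorter input word, and the uniform word problem
in time which is in addition quadratic in the length of the presentation.

Kambites' proof follows the prefixes of a word through an arbitrary
derivation. It develops a theory of clean overlap prefixes and of active and
inactive words, deduces two six-case descriptions of equivalence, and then
verifies a recursive algorithm branch by branch. The later treatments known to
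us rest on this analysis. It is used in \cite{Kambites2} to show that the word
problem is a deterministic rational relation, and is extended in
\cite{KambitesNote} to presentations with repeated relation words. Mitchell and
Tsalakou \cite{Mitchell23} build on it to obtain a practical normal form
algorithm and a sharper uniform bound.

In this paper we prove both theorems of \cite{Kambites1}, in the generality of
\cite{KambitesNote}, without any of this analysis. Instead of choosing between
the two sides of a relation, we replace either of them by a new letter which
stands for both. Where two relation words overlap, we record the overlap by
a further new letter. This gives a finite rewriting system, and there are just
two things to check: that it is confluent, which comes down to the three
relative positions of two intervals, and that it does not identify
inequivalent words, which comes down to the identity $(lp)r = l(pr)$. The
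algorithm is then the usual one for computing irreducible words.

Several ingredients are borrowed. That the middle of a relation word
determines the relation word (Lemma~\ref{lemma_body}) is also the starting point
of \cite{Kambites1}, and chains of overlapping relation words appear there in
the form of overlap prefixes. Our rules are found by resolving overlaps in the
manner of Knuth and Bendix \cite{Knuth70}, and adjoining letters to make this
process finite is a familiar device; see for example \cite{Kapur85}. The passage
from local confluence to unique normal forms is Newman's \cite{Newman42}, and
the two-stack reduction procedure is Book's \cite{Book82}. Both are proved
below, so that we rely on no outside result. What we believe to be new is the
rewriting system, and the description of equality which it gives.

The paper has five sections. Section~\ref{sec_prelim} fixes terminology.
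Section~\ref{sec_rules} defines the rules and proves them confluent, and
Section~\ref{sec_equality} shows that their normal forms characterise equality.
The linear time theorem is deduced in Section~\ref{sec_algorithm}, and the
uniform one in Section~\ref{sec_uniform}.

\section{Preliminaries}\label{sec_prelim}

Let $\langle \scrA \mid \scrR \rangle$ be a finite monoid presentation. The
word \textit{generator} always means a letter of $\scrA$. The empty word is
$\epsilon$, and $u \equiv v$ means that $u, v \in \scrA^*$ represent the same
element, while $u = v$ means that they are the same word. The sides of the
relations are the \textit{relation words}. We suppose that there is at least
one relation, since otherwise words can simply be compared letter by letter,
and we let $K$ be the greatest length of a relation word.

A \textit{piece} is a word which is empty, or is a factor of two distinct
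relation words, or occurs at two different positions in one relation word.
We assume throughout the condition $C(4)$: no relation word is a product of
fewer than four pieces. This is the condition called \textit{weakly} $C(4)$ in
\cite{KambitesNote}. The condition of \cite{Kambites1} also forbids a relation
word to be used twice, so our results apply to it in particular. As no
relation word is empty, they apply equally to semigroup presentations.

The relations generate an equivalence relation on the set of relation words.
Its equivalence classes will be called simply \textit{classes}, and $[R]$
denotes the class of $R$. (In the setting of \cite{Kambites1}, a class consists
of the two sides of a relation.) Words in the same class represent the same
element. We say that a class \textit{begins with} $p$ if $p$ is a proper prefix
of one of its members, and \textit{ends with} $p$ if $p$ is a proper suffix of
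one of its members.

\section{A Confluent Rewriting System}\label{sec_rules}

Let $\scrB$ be the finite alphabet consisting of the generators, the classes,
and a new letter $\link{p}$, called a \textit{link}, for each non-empty piece
$p$. We put $\link{\epsilon} = \epsilon$. Informally, $[R] \link{p} [S]$ stands for
two relation words which overlap in $p$.

Our rules are
\begin{equation}\label{eqn_rule}
\alpha \, m \, \beta \ \to \ \alpha \, \link{p} \, [R] \, \link{q} \, \beta,
\end{equation}
one for each factorisation $R = pmq$ of a relation word and each choice of
$\alpha$ and $\beta$ such that
\begin{itemize}
\item[(L)] either $p = \alpha = \epsilon$, or $p \neq \epsilon$ and $\alpha$ is
a class which ends with $p$;
\item[(R)] either $q = \beta = \epsilon$, or $q \neq \epsilon$ and $\beta$ is
a class which begins with $q$.
\end{itemize}
Thus a relation word may be contracted to its class even if its two ends are
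missing, provided that the neighbouring classes can supply them. In
particular, $R \to [R]$ is always a rule. We call $m$ the \textit{body} of the
rule \eqref{eqn_rule}. A step $w \to w'$ is an application of a rule to a factor
of $w \in \scrB^*$, and a word is \textit{irreducible} if no step applies to it.

The first lemma shows that the links in \eqref{eqn_rule} are defined. It is
our only use of the condition $C(4)$.

\begin{lemma}\label{lemma_body}
Suppose $R = pmq$ and that \textup{(L)} and \textup{(R)} hold. Then $p$ and $q$
are pieces. The body $m$ is non-empty, and has no occurrence in a relation
word other than the given one.
\end{lemma}
\begin{proof}
If $p \neq \epsilon$ then $p$ occurs at the start of $R$, and also in a member
of $\alpha$ at a position other than the start. So $p$ is a piece, and dually
so is $q$. By $C(4)$ the word $m$ is not a piece, which is the remaining claim.
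\end{proof}

Notice that a step changes nothing outside its body. It removes between $1$
and $K$ generators, and inserts exactly one class and at most two links. In
particular, every sequence of steps terminates.

\begin{lemma}\label{lemma_confluent}
Every word $w \in \scrB^*$ reduces to exactly one irreducible word.
\end{lemma}
\begin{proof}
We show that if $w \to w_1$ and $w \to w_2$ then $w_1$ and $w_2$ reduce to a
common word. The lemma then follows by induction on the number of generators in
$w$: each $w_i$ reduces to just one irreducible word, and the common word shows
that it is the same for both. Give the data of the two rules the subscripts
$1$ and $2$, and consider the positions of the bodies $m_1$ and $m_2$ in $w$.
Up to symmetry there are three cases.

\textbf{The bodies are disjoint.} A body consists of generators, and the other
letters of a left-hand side are classes. So neither step disturbs the left-hand
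side of the other, and performing both, in either order, gives the same word.

\textbf{One body contains the other,} say $m_1 = s m_2 t$. By
Lemma~\ref{lemma_body} applied to $m_2$ we have $R_1 = R_2$, $p_2 = p_1 s$ and
$q_2 = t q_1$. If $s$ were non-empty then $m_2$ would be preceded in $w$ by a
generator, whereas $p_2 \neq \epsilon$ and (L) require a class. Hence
$s = \epsilon$, and dually $t = \epsilon$, so that $w_1 = w_2$.

\textbf{The bodies overlap properly,} say in a factor $szt$ with $m_1 = sz$,
$m_2 = zt$ and $s, z, t$ non-empty. Here $m_1$ is followed, and $m_2$ is
preceded, by a generator, so $q_1 = p_2 = \epsilon$. The two steps therefore
replace the factor $\alpha_1 szt \beta_2$ of $w$ by
$$\alpha_1 \link{p_1} [R_1] \, t \, \beta_2 \qquad \text{and} \qquad
\alpha_1 \, s \, [R_2] \link{q_2} \beta_2$$
respectively. Since $R_1 = p_1 s z$ and $R_2 = z t q_2$, the class $[R_1]$ ends
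with $z$ and the class $[R_2]$ begins with $z$. So there is a rule with body $t$
which applies to the first word, and a rule with body $s$ which applies to the
second. Both produce
$\alpha_1 \link{p_1} [R_1] \link{z} [R_2] \link{q_2} \beta_2$.
\end{proof}

We write $\nu(w)$ for this irreducible word, and call it the \textit{normal
form} of $w$.

For example, the $C(4)$ presentation $\langle a,b,c \mid aabc = acba \rangle$
(taken from \cite{Mitchell23}) has one class $\gamma$, and the rules are
\begin{gather*}
aabc \to \gamma, \qquad acba \to \gamma, \qquad
\gamma \, cb \, \gamma \to \gamma \link{a} \gamma \link{a} \gamma, \\
\gamma \, abc \to \gamma \link{a} \gamma, \qquad
\gamma \, cba \to \gamma \link{a} \gamma, \qquad
acb \, \gamma \to \gamma \link{a} \gamma.
\end{gather*}
The equivalent words $(aabc) cb (aabc)$ and $acb (aabc) abc$ both have normal
form $\gamma \link{a} \gamma \link{a} \gamma$.

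\section{Characterisation of Equality}\label{sec_equality}

We now show how to recover the element represented by a word from its normal
form. A \textit{chain} is a word
$$\gamma_0 \link{p_1} \gamma_1 \link{p_2} \cdots \link{p_n} \gamma_n
\qquad (n \geq 0)$$
in which the $\gamma_i$ are classes, each $p_i$ is non-empty, $\gamma_{i-1}$
ends with $p_i$, and $\gamma_i$ begins with $p_i$. For such a chain we can
choose words $l_i$ and $r_i$ with $l_i p_i \in \gamma_{i-1}$ and
$p_i r_i \in \gamma_i$. For any such choice, any $0 \leq k \leq n$ and any
$S \in \gamma_k$, we call the word
$$l_1 \cdots l_k \ S \ r_{k+1} \cdots r_n \ \in \ \scrA^*$$
a \textit{reading} of the chain, \textit{centred} at the $k$th place.

\begin{lemma}\label{lemma_readings}
All readings of a chain represent the same element.
\end{lemma}
\begin{proof}
First fix the $l_i$ and $r_i$. Readings with the same centre differ only in $S$,
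and so are equivalent. For $1 \leq k \leq n$, the word
$$l_1 \cdots l_{k-1} \, (l_k p_k) \, r_k \cdots r_n \ = \
l_1 \cdots l_k \, (p_k r_k) \, r_{k+1} \cdots r_n$$
is a reading centred both at place $k-1$ and at place $k$. Hence all the
readings for this choice represent one element. This element does not change
if we alter the $l_i$, since a reading centred at place $0$ does not involve
them. Nor does it change if we alter the $r_i$, as we see from place $n$.
\end{proof}

Call a word over $\scrB$ \textit{admissible} if it is a product of generators
and chains. Such a factorisation is unique, since it cuts the word exactly
between those adjacent letters of which neither is a link. A \textit{reading} of
an admissible word is obtained by replacing each of its chains by a reading.
By Lemma~\ref{lemma_readings}, all readings of an admissible word are equivalent.

\begin{lemma}\label{lemma_step}
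If $w$ is admissible and $w \to w'$, then $w'$ is admissible and has a reading
in common with $w$.
\end{lemma}
\begin{proof}
Suppose the rule used is \eqref{eqn_rule}. Write $w = x \, C m D \, y$, where $C$
is the chain of $w$ with last letter $\alpha$ (or is empty, if $p = \epsilon$),
$D$ is the chain of $w$ with first letter $\beta$ (or is empty, if
$q = \epsilon$), and $x$ and $y$ are admissible. Then $w' = xEy$ where
$$E \ = \ C \link{p} [R] \link{q} D.$$
Since $m \neq \epsilon$, the class $[R]$ begins with $p$ and ends with $q$.
Together with (L) and (R) this shows that $E$ is a chain, so $w'$ is admissible.

Take a reading $lRr$ of $E$ centred at the new letter $[R]$. By the definition
of a reading, $lp$ is a reading of $C$ centred at its last place, and $qr$ is a
reading of $D$ centred at its first place. (If $C$ or $D$ is empty then so is $lp$
or $qr$ respectively.) Thus $lRr = (lp) m (qr)$ is also a reading of $CmD$,
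and it remains only to read $x$ and $y$ in the same way in $w$ and $w'$.
\end{proof}

\begin{proposition}\label{prop_equality}
For $u, v \in \scrA^*$ we have $u \equiv v$ if and only if $\nu(u) = \nu(v)$.
\end{proposition}
\begin{proof}
If $(R,S)$ is a relation then $xRy$ and $xSy$ both reduce to $x[R]y$, and so have
the same normal form by Lemma~\ref{lemma_confluent}. Hence $u \equiv v$ implies
$\nu(u) = \nu(v)$.

Conversely, $u$ is admissible and is its own only reading. By
Lemmas~\ref{lemma_readings} and~\ref{lemma_step}, $\nu(u)$ is admissible and
its readings are equivalent to $u$. The same holds for $v$, so $\nu(u) = \nu(v)$
implies $u \equiv v$.
\end{proof}

We also recover, for $C(4)$ presentations, Remmers' result that equivalent
words have comparable lengths \cite[Theorem~5.2.14]{Higgins92}.

\begin{corollary}\label{cor_length}
If $u \equiv v$ then $|v| \leq K|u|$.
\end{corollary}
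\begin{proof}
Suppose the common normal form contains $g$ generators and $c$ classes. Each
step trades between $1$ and $K$ generators for one class, so
$g + c \leq |u|$ and $|v| \leq g + Kc$.
\end{proof}

\section{The Algorithm}\label{sec_algorithm}

Normal forms are computed by the procedure of Figure~\ref{fig_algorithm}, in
which $s$ and $t$ are used as stacks.

\begin{figure}[ht]
\begin{tabbing}
\qquad \= \qquad \= \qquad \= \qquad \= \kill
\> \textsc{Reduce}$(w)$ \\
\> 1 \> $s \gets \epsilon$, \ $t \gets w$ \\
\> 2 \> \textbf{while} $t \neq \epsilon$ \\
\> 3 \> \> move the first letter of $t$ to the end of $s$ \\
\> 4 \> \> \textbf{if} a suffix of $s$ is the left-hand side of a rule \\
\> 5 \> \> \> delete it from $s$, and prepend the right-hand side to $t$ \\
\> 6 \> \textbf{return} $s$
\end{tabbing}
\caption{Computing the normal form}\label{fig_algorithm}
\end{figure}

\begin{lemma}\label{lemma_reduce}
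For $w \in \scrA^*$, the procedure \textsc{Reduce} returns $\nu(w)$. If $\nu(w)$
contains $c$ classes then line 5 is executed $c \leq |w|$ times, and line 3 moves
$|w|$ generators and at most $5c$ other letters.
\end{lemma}
\begin{proof}
Whenever line 2 is reached, $w$ reduces to $st$ and $s$ is irreducible. Indeed,
after line 3 any left-hand side in $s$ must be a suffix, and deleting it leaves
a prefix of the previous value of $s$. Each execution of line 5 is a rewriting
step, so creates one class and removes at least one generator. It puts on $t$ at
most five letters, none of them a generator. The counts follow, and so the
procedure halts, necessarily with $s = \nu(w)$.
\end{proof}

We use the machine model of \cite{Kambites1}: a deterministic Turing machine with
two two-way infinite read-write tapes. The words $u$ and $v$ are given one on
each tape, with the heads at their left ends. This is the position from which
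the algorithm of \cite{Kambites1} starts after its preprocessing, and it allows
a machine to read the shorter word without first crossing the longer.

\begin{theorem}\label{thm_lineartime}
The word problem of any finite $C(4)$ presentation is solved by a two-tape Turing
machine which, on input $u$ and $v$, halts in time $O(1 + \min(|u|,|v|))$.
\end{theorem}
\begin{proof}
The heads advance together until one of the words is exhausted. Say this is
$u$, and let $n = |u|$. The head on $u$ now returns to the start, while the other
advances $K-1$ further cells for each letter of $u$. This determines in time
$O(n+1)$ whether $|v| > Kn$. If so the machine rejects, as it may by
Corollary~\ref{cor_length}.

Otherwise it writes $u \# v$ on one tape, where $\#$ is treated as an extra
generator occurring in no relation, and runs \textsc{Reduce} on this word with
one stack on each tape. The rules are fixed and finite in number, so each pass
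through the loop takes constant time. By Lemma~\ref{lemma_reduce} there are at
most $6|u \# v| = O(n+1)$ passes. The result is $\nu(u) \# \nu(v)$. The machine
copies one half to the other tape and accepts exactly if the halves agree,
which is correct by Proposition~\ref{prop_equality}.
\end{proof}

\section{The Uniform Word Problem}\label{sec_uniform}

Suppose finally that the $C(4)$ presentation is part of the input, and write
$N$ for the total length of its relations. As in \cite{Kambites1} we work in the
RAM model, where two generators can be compared in constant time. The only new
point is to carry out line 4 without listing the rules.

\begin{lemma}\label{lemma_matching}
After preprocessing which takes time $O(N^2)$, a pass through the loop of
\textsc{Reduce} can be performed in time $O(N)$ if the letter moved is a
generator, and in time $O(KN)$ otherwise.
\end{lemma}
\begin{proof}
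Every pair of relation words $R$ and $S$ can be compared, in all relative
positions, in time $O(|R||S|)$. So in time $O(N^2)$ we can find the classes, and
tabulate for each class $\gamma$ and each relation word $R$ the prefixes of $R$
with which $\gamma$ ends and the suffixes of $R$ with which $\gamma$ begins. A link
$\link{p}$ is stored as a pointer to an occurrence of $p$ in a relation word.

We look for a rule \eqref{eqn_rule} whose left-hand side is a suffix of $s$. If $s$
ends in a link there is none. If $s$ ends in a generator then
$q = \beta = \epsilon$, and we try each $R$. If $s$ ends in a class then this class
is $\beta$, and for each $R$ we try each of the at most $K$ non-empty suffixes $q$
of $R$ which satisfy (R).

Given $R$ and $q$, write $R = R'q$ and $s = s'\beta$. By (L), the body is either
the whole of $R'$ or is preceded in $s'$ by a class. In both cases it must be the
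longest common suffix of $R'$ and $s'$. We find this suffix in time $O(|R|)$; it
determines $p$, and (L) is then checked from the table. Summing over $R$ and $q$
gives the stated bounds, which also cover line 5.
\end{proof}

\begin{theorem}\label{thm_uniform}
Given a finite $C(4)$ presentation with relations of total length $N$, and
non-empty words $u$ and $v$, a RAM can decide whether $u \equiv v$ in time
$O(N^2 \min(|u|,|v|))$.
\end{theorem}
\begin{proof}
As before we may assume that $n = |u| \leq |v| \leq Kn$. We preprocess the
presentation and compute $\nu(u)$, which contains at most $n$ classes. We then run
\textsc{Reduce} on $v$, but reject at once if it creates more than $n$ classes,
since in that event $\nu(v) \neq \nu(u)$. As in Lemma~\ref{lemma_reduce}, each of
the two runs moves at most $Kn$ generators and $O(n)$ other letters, so by
Lemma~\ref{lemma_matching} it takes time $O(KNn)$. Since $\nu(u)$ has length
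$O(n)$ and two links can be compared in time $O(K)$, the normal forms can be
compared in time $O(Kn)$. The total is $O(N^2 + KNn)$, and $K \leq N$.
\end{proof}

(If one of the words is empty then, by Corollary~\ref{cor_length}, it suffices to
test whether the other is.) Theorem~\ref{thm_uniform} is the bound of
\cite[Theorem~2]{Kambites1}. Mitchell and Tsalakou \cite{Mitchell23} use suffix
trees to improve the factor $N^2$ to $N$; we have not pursued that refinement here.

\begin{thebibliography}{99}

\bibitem{Book82}
R.~V. Book.
Confluent and other types of Thue systems.
\textit{J. Assoc. Comput. Mach.}, 29:171--182, 1982.

\bibitem{Higgins92}
P.~M. Higgins.
\textit{Techniques of semigroup theory}.
Oxford University Press, 1992.

\bibitem{Kambites1}
M.~Kambites.
Small overlap monoids I: the word problem.
\textit{J. Algebra}, 321:2187--2205, 2009. arXiv:0712.0250.

\bibitem{Kambites2}
M.~Kambites.
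Small overlap monoids II: automatic structures and normal forms.
\textit{J. Algebra}, 321:2302--2316, 2009. arXiv:0806.3891.

\bibitem{KambitesNote}
M.~Kambites.
A note on the definition of small overlap monoids.
\textit{Semigroup Forum}, 83:499--512, 2011. arXiv:0910.4511.

\bibitem{Kapur85}
D.~Kapur and P.~Narendran.
A finite Thue system with decidable word problem and without equivalent finite
canonical system.
\textit{Theoret. Comput. Sci.}, 35:337--344, 1985.

\bibitem{Knuth70}
D.~E. Knuth and P.~B. Bendix.
Simple word problems in universal algebras.
In \textit{Computational Problems in Abstract Algebra}, pages 263--297.
Pergamon, 1970.

\bibitem{Mitchell23}
J.~D. Mitchell and M.~Tsalakou.
An explicit algorithm for normal forms in small overlap monoids.
\textit{J. Algebra}, 630:394--433, 2023. arXiv:2105.12125.

\bibitem{Newman42}
M.~H.~A. Newman.
On theories with a combinatorial definition of ``equivalence''.
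\textit{Ann. of Math. (2)}, 43:223--243, 1942.

\bibitem{Remmers71}
J.~H. Remmers.
\textit{Some algorithmic problems for semigroups: a geometric approach}.
PhD thesis, University of Michigan, 1971.

\bibitem{Remmers80}
J.~H. Remmers.
On the geometry of semigroup presentations.
\textit{Adv. in Math.}, 36:283--296, 1980.

\end{thebibliography}

\end{document}
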